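# The exact loss of derivatives for effectively hyperbolic operators with triple characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the loss of derivatives in the Cauchy problem at an effectively hyperbolic triple characteristic, with no condition on the discriminant or on the lower order terms. The loss equals $(1-1/L)\,|\mathrm{Im}\,P_{sub}|/e$. Here $e$ is the positive eigenvalue of the fundamental matrix, and $L$ is one of two Łojasiewicz exponents of the discriminant, selected by the sign of $\mathrm{Im}\,P_{sub}$. The factor $1-1/L$ takes every value in $[1/3,1]$ for one sign and in $[2/3,1]$ for the other. The upper bound comes from a weighted energy, and the lower bound from an indefinite energy which increases along solutions.

## 1. Introduction

Let
$$P=D_t^m+\sum_{j<m,\ j+|\alpha|\le m}c_{j\alpha}(t,x)D_x^\alpha D_t^j,\qquad D=-i\partial,$$
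have smooth coefficients near $(0,x_0)\in\mathbb R^{1+n}$. Suppose that its principal symbol $p$ has only real roots $\tau$ for $t\ge0$. The subprincipal symbol is $P_{sub}=P_{m-1}+\frac i2(\partial_t\partial_\tau+\sum\partial_{x_j}\partial_{\xi_j})p$. A point with $p=dp=0$, $\xi\neq0$, is *critical*. It is *effectively hyperbolic* if the fundamental matrix $F_p$, the linearization of the Hamilton field, has real eigenvalues $\pm e$ with $e>0$.

Denote by $\|\cdot\|_{(s)}$ the norm of $L^2((0,T);H^s(\mathbb R^n))$ and put $|||u|||_{(s)}=\sum_{j<m}\|D_t^ju\|_{(s+m-1-j)}$.

**Definition 1.1.** The *loss* $\ell(P)$ at $(0,x_0)$ is the infimum of the $\ell\ge0$ with the following property. There is a neighborhood $\mathcal O$ of $x_0$ such that, for all small $T$,
$$|||u|||_{(0)}\le C\|Pu\|_{(\ell)}\tag{1.1}$$
for every $u\in C^\infty([0,T];C_0^\infty(\mathcal O))$ with zero Cauchy data on $t=0$.

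Strictly hyperbolic operators have $\ell(P)=0$. Near a triple characteristic $z=(0,x_0,\tau_0,\xi_0)$, the symbol $p$ is a non-vanishing multiple of
$$(\tau-q)^3-a(\tau-q)-b,\qquad \Delta:=4a^3-27b^2\ge0\quad(t\ge0),$$
where $q,a,b$ are functions of $(t,x,\xi)$. The point $z$ is effectively hyperbolic exactly when $\partial_ta>0$ there.

Ivrii and Petkov [IP] showed that effective hyperbolicity is necessary for well-posedness with arbitrary lower order terms. They also bounded the loss from below by a dimensional multiple of $|\mathrm{Im}\,P_{sub}|/e$, minus a constant. Sufficiency at triple points was obtained in several steps.

- Ivrii [I] treated symbols which factor smoothly.
- Bernardi, Bove and Petkov [BBP] treated $b=O(t^2)$, with a loss $\frac{13}3|P_{sub}|/e+C$. They asked whether $13/3$ can be replaced by $1$.
- Nishitani and Petkov [NP1] proved estimates with a weight $t^{-N}$, $N$ large, under the condition **(E)** $\Delta\ge cta^2$. In [NP2] they covered some operators satisfying only **(H)** $\Delta\ge ct^2a$.
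- Nishitani [N] removed all conditions on $\Delta$, completing the proof of Ivrii's conjecture. His loss is $k(12\sqrt2\sup|P_{sub}|/e+C)$ with $k\le m/2$, for right-hand sides vanishing to high order on $t=0$.

We compute the loss for each individual operator. The size of $\Delta$, irrelevant for well-posedness by [N], turns out to enter the answer. Put
$$\kappa(z)=-\frac{\mathrm{Im}\,P_{sub}(z)}{\partial_t\partial_\tau p(z)},\qquad\text{so that}\quad|\kappa|=\frac{|\mathrm{Im}\,P_{sub}|}{e}.$$
Let $L_+$ and $L_-$ be the infima of the $L>0$ for which, respectively,
$$\Delta\ge c\,a^{3/2}\,t^L,\qquad\qquad \Delta\ge c\,a^{3/2}\,(t/\sqrt a)^L\tag{1.2}$$
holds with some $c>0$ for $t>0$ near $(0,x_0,\xi_0)$. The infimum of the empty set is $\infty$. Define
$$\ell(z)=\Big(1-\frac1{L_\pm}\Big)|\kappa(z)|,\qquad\pm=\text{the sign of }\kappa(z).$$

**Theorem 1.2.** *Assume that every critical point of $p$ over $(0,x_0)$ is an effectively hyperbolic triple characteristic. Then, for arbitrary lower order terms,*
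$$\ell(P)=\sup_z\ell(z),$$
*where $z$ runs over these points. The supremum is $0$ if there are none.*

One always has $L_+\ge3/2$ and $L_-\ge3$, and (E) gives equality in both. So under the hypothesis of [NP1], and in particular for the class in [BBP],
$$\ell(z)=\kappa/3\quad(\kappa\ge0),\qquad\ell(z)=2|\kappa|/3\quad(\kappa\le0).$$
Condition (H) gives $L_-=3$ and $L_+\le2$. If double characteristics with $t>0$ accumulate at $z$, then $L_\pm=\infty$ and $\ell(z)=|\kappa|$. All intermediate values occur (Example 2.1).

The microlocal forms of the result, Theorems 4.2 and 5.3, concern a single triple point. We do not treat double critical points lying over $(0,x_0)$ itself, although they may accumulate at $z$. Nor do we decide whether the infimum in Definition 1.1 is attained.

The mechanism is as follows. The wave attached to a root $\tau_j$ is amplified by $\exp\int\mathrm{Im}\,P_{sub}/\partial_\tau p(\tau_j)\,dt$. Thus the outer roots grow when $\kappa>0$ and the middle root grows when $\kappa<0$. A near collision of two roots adds a factor measured by (1.2).

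Several tools come from [N]: localization by cut-off coordinates, regularization of $a$, a time function $t-\psi$ bounding $\Delta$ from below, and weights of the form $\Omega+t-\psi$. A second diagonalization step is the usual route to sharp losses; see [DW]. The indefinite energy is a version of Lagrange's concomitant, corrected in the spirit of the compensating functions of [SK].

Section 2 studies the roots. Sections 3 and 4 give the upper bound, Section 5 the lower bound, and Section 6 the passage to order $m$.

## 2. The roots near a triple characteristic

Until Section 6, $P=D_t^3+\sum_{j=1}^3Q_j(t,x,D_x)D_t^{3-j}$, where $Q_j$ is a classical pseudodifferential operator of order $j$. The point $z$ is an effectively hyperbolic triple characteristic over $X_0=(x_0,\xi_0)$. A dot denotes $\partial_t$, and $\nabla$ is the gradient in $X=(x,\xi)$.

Let $\pm$ be the sign of $\kappa$, with $+$ if $\kappa=0$. Put $\nu=1/2$ for the sign $+$ and $\nu=1$ for the sign $-$. With $\Lambda=1-1/L$, the relevant inequality in (1.2) reads
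$$(\Delta/a^{3/2})^{1-\Lambda}\ge c\,t\,a^{1/2-\nu}.\tag{2.1}$$
It always holds for $\Lambda=1$. Setting $X=X_0$ shows that it forces $\Lambda\ge2\nu/3$.

**Example 2.1.** Let $\alpha=e^{-1/x^2}$, let $k\ge1$ be real, and let
$$p=\tau^3-(t+\alpha+\alpha^k)\xi^2\tau-t\alpha^{1/2}\xi^3.$$
For $\xi=1$, $\Delta$ is comparable to $(t-2\alpha)^2(t+\alpha)+\alpha^k(t+\alpha)^2$. The worst points in (1.2) lie on $t=2\alpha$, and $L_+=k+\frac12$, $L_-=2k+1$. Without the term $\alpha^k$ one has $L_\pm=\infty$.

We first normalize $P$. With $\mathcal D=D_t-q^w$ (Weyl quantization), write microlocally
$$P=\mathcal D^3-a^w\mathcal D-b^w+\sum_{j\le2}c_j^w\mathcal D^j.$$
Then $P_{sub}=c_0-\frac i2\dot a$ at $z$. Conjugation by the unitary propagator of $q^w$ turns $\mathcal D$ into $D_t$. By Egorov's theorem it composes $a,b,c_j$ with the flow of $q$. The lower order corrections to $a$ and $b$ are real, so $\kappa$ and $L_\pm$ do not change. We may therefore take $q=0$ and, after rescaling $\xi_0$, $\dot a(0,X_0)=1$.

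From now on $f^w=f^w(x,hD_x)$. Near $X_0$ the operator $h^3P$ equals
$$\mathcal P=(hD_t)^3-a^whD_t-b^w+h\sum_{j\le2}c_j^w(hD_t)^j,\qquad\mathrm{Im}\,c_0(0,X_0)=\kappa+\tfrac12+O(h).$$

We work where $|X-X_0|\le2\delta$ and $0\le t\lesssim\delta^2$. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ are independent of $\delta$ and $h$. The parameter $\delta$ is chosen after all other constants, and then $h$ is taken small. We write $o(1)$ for quantities which these two choices make as small as we please.

Put
$$\rho=a+h^{2/3},\quad\rho_0=\rho|_{t=0},\quad r=h\rho^{-1/2},\quad\hat a=a+r,\quad\omega_c=h^{1/2}\rho^{1/4},$$
$$\omega^2=\frac{4\hat a^3-27b^2}{3\hat a},\qquad y=\dot\omega,\qquad\eta=\frac{\omega_c^2}{\omega^2}.$$
Then $\hat a\sim\rho\sim t+\rho_0\lesssim\delta^2$. With $\sigma^2=\Delta/(3a)$ we have
$$\sigma\le\omega,\qquad\omega^2\le\sigma^2+C\omega_c^2,\qquad\omega_c\lesssim\omega\lesssim\rho.$$

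Define $\vartheta\in(0,\pi)$ by $\cos\vartheta=\frac b2(3/\hat a)^{3/2}$, so that $\omega=\frac2{\sqrt3}\hat a\sin\vartheta$. Let $(\varphi_1,\varphi_2,\varphi_3)=(\vartheta,\vartheta-2\pi,\vartheta+2\pi)/3$. The roots of $\tau^3-\hat a\tau-b$, and the derivatives of this polynomial at them, are
$$\tau_j=2(\hat a/3)^{1/2}\cos\varphi_j,\qquad p_j=3\tau_j^2-\hat a=\frac{\sqrt3\,\omega}{2\sin\varphi_j}.\tag{2.2}$$
Thus $p_1,p_3>0>p_2$. The numbers $\omega_j=|p_j|$ satisfy $\omega\lesssim\omega_j\lesssim\rho$, and $|\tau_j-\tau_l|\gtrsim\omega/\sqrt\rho$ for $j\neq l$.

If $\omega/\rho$ is small, then $\tau_2$ and one of its neighbors form the *near pair*, for which $\omega_j=\omega(1+O(\omega/\rho))$. The third, *far*, root has $\omega_j\sim\rho$. The growth rate $\gamma=\max_j(\pm1/p_j)$ satisfies
$$\frac1\omega\lesssim\gamma\le\frac2{\sqrt3\,\omega},\qquad\gamma=\frac{1+O(\omega/\rho)}\omega.\tag{2.3}$$

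**Lemma 2.2.** *For $j+k\ge1$,*
$$|\partial_t^j\nabla^k\omega|+\sqrt\rho\,|\partial_t^j\nabla^k\tau_l|\lesssim\omega\,(\langle y\rangle/\omega)^j(\sqrt\rho/\omega)^k.\tag{2.4}$$
*Moreover*
$$-C\le y\le C(1+\omega/t),\qquad\omega|y|\lesssim\rho,\qquad\omega\dot y=O(1)-y^2.\tag{2.5}$$
*If $t\ge K\rho_0$ with $K$ large, and $\pm p_j>0$, then*
$$1/\omega_j=(\nu+O(K^{-1/2}+\delta))/t.\tag{2.6}$$
*Finally, (2.1) implies*
$$t\rho^{1-\nu}\lesssim h^{-\Lambda}\omega^2.\tag{2.7}$$

*Proof.* Hyperbolicity gives $|\nabla a|+|\dot b|+|\nabla^2b|\lesssim\sqrt a$ and $|\nabla b|\lesssim a$ [NP1, Lemma 3.1]. Hence $\partial_t^j\nabla^k$ applied to $\hat a$, $b$ or $\omega^2$ is $O(\rho^{d-j-k/2})$, with $d=1,\frac32,2$ respectively. Glaeser's inequality on a ball of radius $c\sqrt\rho$ gives $|\nabla\omega^2|\lesssim\omega\sqrt\rho$. This proves (2.4) for $\omega$.

The angle $\vartheta$ is a smooth function of $(\cos\vartheta,\sin\vartheta)$ on the closed half circle. So $\rho\vartheta$ obeys the same bounds, and (2.2) gives (2.4) for $\tau_l$.

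Since $\partial_t^2\omega^2=O(1)$, we have $0\le\omega^2+2\omega ys+Cs^2$ for small $s\ge-t$. Taking $s=\omega$ and $s=-\min(t,\omega)$ gives the first part of (2.5). The rest follows from $2\omega y=\partial_t\omega^2$.

For (2.6), note that $b=O(\rho_0^{3/2}+t\sqrt{\rho_0}+t^2)$, so $\cos\vartheta=O(K^{-1/2}+\delta)$.

If $a\ge h^{2/3}$, then
$$\omega^2\sim\sqrt a\,(\Delta a^{-3/2}+h)\ge\sqrt a\,h^\Lambda(\Delta a^{-3/2})^{1-\Lambda},$$
which gives (2.7). Otherwise $t\lesssim\omega\sim\rho\sim h^{2/3}$, and (2.7) follows from $\Lambda\ge2\nu/3$. ∎

**Lemma 2.3.** *There is a smooth $\psi(X)$ with $|\psi|\lesssim\rho_0$ and $|\nabla\psi|\lesssim\sqrt{\rho_0}$ such that*
$$\min(t,|t-\psi|)\lesssim\omega,\qquad|t-\psi|\lesssim\langle y\rangle\omega,\tag{2.8}$$
$$\omega\ge\big(1-C\delta-C(|t-\psi|+\omega)/a\big)\min(t,|t-\psi|).\tag{2.9}$$
*If $|y|\lesssim1$ at $(t,X)$, $\omega+|s|=o(a)$ and $t+s\ge0$, then*
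$$\omega(t+s,X)\le(1+o(1))|s|+C\omega(t,X).\tag{2.10}$$

*Proof.* Extend $a$ and $b$ smoothly to $t<0$. The function $\Psi=a\dot a^2-3\dot b^2$ satisfies $\dot\Psi=1+O(\delta)$, and on $t=0$ it satisfies $\Psi=O(a)$, $\nabla\Psi=O(\sqrt a)$. Let $t=\psi(X)$ be its zero.

The functions $d_{1,2}=2(a/3)^{3/2}\pm b$ are non-negative for $t\ge0$, and
$$\Delta=27d_1d_2,\qquad3\dot d_1\dot d_2=\Psi,\qquad\ddot d_i=\frac{1+O(\delta)}{2\sqrt{3a}}.$$
If $d$ is the smaller of the two, then
$$\sigma^2\le4\sqrt{3a}\,d\le\sigma^2\min(2,\,1+C\sigma^2/a^2).$$
Each $d_i$ is convex in $t\ge0$ and has its minimum at $0$ or at $\psi$. Taylor's formula at the minimum gives (2.9) and the first part of (2.8).

Suppose $a\ge h^{2/3}$. Differentiating $\Delta=27d_1d_2$ gives
$$a^{3/2}|\dot d|\lesssim|\dot\Delta|+\sigma^2\lesssim a\langle y\rangle\omega.$$
Hence $|t-\psi|\sim|\Psi|\lesssim\sqrt a\,|\dot d|\lesssim\langle y\rangle\omega$. If $a\le h^{2/3}$, then $|\Psi|\lesssim\rho\sim\omega$.

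The same bound on $\dot d$, with Taylor's formula for $d$ at $t$, gives (2.10). ∎

## 3. Diagonalization and energy estimates

Put $\lambda=(h/\delta)^{1/2}$. A *weight* is a function $\mu>0$ with $|\nabla^k\mu|\lesssim\mu\lambda^{-k}$ and $\mu(X)\le C\mu(X')\langle(X-X')/\lambda\rangle^C$. We write $f\in S(\mu)$ if $|\nabla^kf|\lesssim\mu\lambda^{-k}$ for all $k$, and we put $\|v\|_\mu=\|(\mu^{1/2})^wv\|_{L^2}$.

After dilating $X$ by $\lambda$, these are the usual semiclassical classes with Planck constant $\delta$. We use the following standard facts [H, Ch. 18], [Z, Ch. 4 and 8].

- **(C1)** If $\nabla^kf\in S(\mu)$ and $\nabla^kf'\in S(\mu')$, the remainder after $k\ge0$ terms in the expansion of $f\#f'$ lies in $S(h^k\mu\mu')$. In particular $f\#f'-ff'\in S(\delta\mu\mu')$ for $f\in S(\mu)$, $f'\in S(\mu')$.
- **(C2)** For small $\delta$, an element of $I+S(\delta)$ has a $\#$-inverse in $I+S(\delta)$.
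- **(C3)** If $f\in S(\sqrt{\mu\mu'})$, then $|(f^wv,v')|\lesssim\|v\|_\mu\|v'\|_{\mu'}$. If $K$ is Hermitian, $K_{jl}\in S(\sqrt{\mu_j\mu_l})$ and $K\ge c\,\mathrm{diag}(\mu_j)$, then $(K^wA,A)\ge(c-C\delta)\sum\|A_j\|^2_{\mu_j}$.
- **(C4)** If two symbols have supports at distance $\gtrsim h^{-\epsilon}\lambda$, their $\#$-product is $O(h^\infty)$.

Call $f$ a *length* if $\omega_c\lesssim f\lesssim\rho$ and $\nabla f\in S(\sqrt\rho)$. Then $f/\sqrt\rho$ and $\sqrt\rho$ are Lipschitz and $\gtrsim\lambda$, so $f$ is a weight. By Lemma 2.2, the functions $\rho$, $\omega$, $\omega\langle y\rangle$, $\omega_j$ and $\sqrt\rho\,|\tau_j-\tau_l|$ are lengths.

To obtain global symbols, take a ball $B(X_c,R)$ with $R\ge\lambda$ and $B(X_c,2R)\subset B(X_0,2\delta)$. Compose every symbol and weight with
$$\pi(X)=X_c+R\,\pi_0((X-X_c)/R).$$
Here $\pi_0$ is a fixed smooth, radially non-decreasing map into $B(0,2)$ which is the identity on $B(0,1)$. Since $\nabla\pi\in S(1)$, all bounds of the form $f\in S(\mu)$ or $\nabla f\in S(\mu)$ survive. We call the resulting operator the *model* on $B(X_c,R)$. Unless stated otherwise, $\mathcal P$ is the model on $B(X_0,\delta)$ and $0\le t\le\delta^2$.

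With $s_j=\tau_j^2-\hat a$, set
$$U_0=u,\qquad U_1=hD_tu,\qquad U_2=(hD_t)^2u+\tfrac12r^wu,$$
$$V_j=U_2+\tau_j^wU_1+s_j^wU_0,\qquad A_j=(\omega_j^{-1/2})^wV_j.$$
Write $\mathcal T=\mathrm{diag}(\tau_j)$ and $v_j=\omega_j^{1/2}/p_j$.

**Lemma 3.1.** *For any model, the maps $U\mapsto V\mapsto A$ are invertible, and*
$$U_k=\sum_l\big(\tau_l^k/p_l+S(\delta\rho^{k/2}/\omega_l)\big)^wV_l.\tag{3.1}$$
*One has*
$$\partial_tA=\big(\tfrac ih\mathcal T+B\big)^wA+F,\qquad F_j=\tfrac ih(\omega_j^{-1/2})^w\mathcal Pu,\tag{3.2}$$
*where $B_{jl}-B^0_{jl}\in S(\delta\langle y\rangle/\sqrt{\omega_j\omega_l})$ and*
$$B^0_{jl}=\omega_j^{-1/2}(\kappa+\Gamma_{jl})v_l,\qquad\Gamma_{jl}=Z_{jl}-i\,\mathrm{Re}\,c_0(0,X_0)-\tfrac i2\rho^{-1/2}(\tau_j+\tau_l).$$
*The matrix $Z\in S(\langle y\rangle)$ is real and antisymmetric, and $\|B^0\|\le(|y|+C)/(2\omega)$. The vector $V$ satisfies a system of the same form with $B\in S(\langle y\rangle/\omega)$.*

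*Proof.* The matrix $E$ with rows $(s_j,\tau_j,1)$ has inverse $(\tau_l^k/p_l)$. The gradients of these entries satisfy
$$\nabla E_{jk}\in S(\rho^{(1-k)/2}),\qquad\nabla(\tau_l^k/p_l)\in S(\rho^{(k+1)/2}\omega_l^{-2}).$$
Since $h\rho/\omega^2\lesssim\delta$, (C1) gives $E\#E^{-1}-I\in S(\delta)$ and $(E^{-1}\#E-I)_{kk'}\in S(\delta\rho^{(k-k')/2})$. Now (C2) yields invertibility and (3.1).

Using $b=\tau_js_j$, $\nabla\tau_j\in S(1)$ and $\nabla s_j\in S(\sqrt\rho)$, we find
$$\begin{aligned}(\partial_t-\tfrac ih\tau_j^w)V_j={}&\tfrac ih\mathcal Pu+(\dot\tau_j-\tfrac i2\rho^{-1/2})^wU_1+(\dot s_j+\tfrac12\dot r-ic_0-\tfrac i2\rho^{-1/2}\tau_j)^wU_0\\&+S(\sqrt\rho)^wU_0+S(1)^wU_1+S(1)^wU_2.\end{aligned}$$
For $j\ne l$ we have $\hat a=\tau_j^2+\tau_j\tau_l+\tau_l^2$. Hence, for all $j,l$,
$$\dot\tau_j\tau_l+\dot s_j=\tfrac12\dot p_j\delta_{jl}-\tfrac12\partial_t\hat a+Z_{jl},\qquad2Z_{jl}=\dot\tau_j(2\tau_j+\tau_l)-\dot\tau_l(2\tau_l+\tau_j).$$
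Insert (3.1) and note that $\mathrm{Re}(-ic_0-\frac12\dot a)=\kappa+O(\delta)$. Conjugation by $(\omega_j^{-1/2})^w$ cancels the term $\dot p_j/(2p_j)$, with errors of the stated size. This gives (3.2).

From (2.2),
$$|Z_{jl}|=\frac{\hat a|\dot\vartheta|\,\omega^2}{\sqrt3\,\omega_j\omega_l}+O(1)\qquad(j\ne l).$$
Also $\hat a\dot\vartheta\sin\vartheta=O(1)$, so $|y|=\frac2{\sqrt3}\hat a|\dot\vartheta|+O(1)$. Since $\omega|y|\lesssim\rho$, all entries of $Z$ are bounded except the two belonging to a near pair. These have modulus $|y|/2+O(1)$, which proves the bound on $\|B^0\|$. ∎

For a Hermitian symbol $K$ put
$$\mathcal LK=\dot K+\tfrac ih[K,\mathcal T]+KB^0+B^{0*}K,$$
where the commutator is that of matrices. Suppose $K_{jl}\in S(\mu_{jl})$ and $\nabla K_{jl}\in S(\mu'_{jl})$. Then (C1) gives
$$\frac d{dt}(K^wA,A)=((\mathcal LK+\mathcal E+\mathcal E^*)^wA,A)+2\,\mathrm{Re}(K^wA,F),\tag{3.3}$$
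$$\mathcal E_{jl}\in S(\mu'_{jl})+\sum_kS\big(\delta\langle y\rangle\mu_{jk}/\sqrt{\omega_k\omega_l}\big).$$

The next lemma supplies the weight. It is where (2.1) is used.

**Lemma 3.2.** *Assume (2.1) and let $\epsilon,Y,M>0$. There are a length $\Omega$ and a function $W_0$ such that $e^{W_0}$ is a weight, $\dot W_0\in S(1/\Omega)$, $\nabla W_0\in S(\sqrt\rho/\Omega)$, and*
$$-C\le W_0\le(1+\epsilon)\Lambda\log(1/h)+C,\qquad\dot W_0\gtrsim1/\Omega.$$
*Where $y\le2Y$, one also has $\Omega\lesssim\omega$ and $\dot W_0\ge\gamma+M\eta/\omega$.*

*Proof.* Put $\phi_0=h^\Lambda\rho_0^{1-\nu}$, which is at most $\rho_0$, and $\omega_0=\omega_c|_{t=0}$. Define
$$\hat\psi=(\psi^2+\phi_0^2+\omega_0^2)^{1/2},\quad g^2=\hat\psi\phi_0+\omega_0^2,\quad\Omega=((t-\psi)^2+g^2)^{1/2},\quad\phi=\Omega+t-\psi.$$
Then $\Omega$ is a length, and $\hat\psi,g$ are lengths at $t=0$. We have $\nabla g^2\in S(\sqrt{\rho_0}\,g^2/\hat\psi)$ and $\phi\ge\phi|_{t=0}\gtrsim g^2/\hat\psi\ge\phi_0$. Therefore
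$$\partial_t\log\phi=\frac1\Omega,\qquad\nabla\log\phi=-\frac{\nabla\psi}\Omega+\frac{\nabla g^2}{2\Omega\phi}\in S(\sqrt\rho/\Omega).$$
Also $\phi\sim\Omega$ for $t\ge\psi$, and $\phi\sim g^2/\Omega$ for $t\le\psi$. So $\phi$ is a weight: two points on opposite sides are compared through a point of the segment between them where $t=\psi$.

We take $W_0=(1+\epsilon)W_1+M_1W_2$, where
$$W_1=\log(h^{-\Lambda}\phi\rho^{\nu-1}),\qquad W_2=\arctan\frac{t-\psi}g+\frac t{t+\hat\psi}+\frac t{t+\rho_0}.$$
The symbol bounds follow, since $\Omega\lesssim t+\hat\psi\lesssim\rho$. The bounds on $W_0$ follow from $\phi_0\lesssim\phi\lesssim\rho$, together with $\phi\sim\rho$ for $t\ge C\rho_0$.

Let $y\le2Y$. Then $|t-\psi|\lesssim\omega$ by (2.8). Taylor's formula gives $\omega(t+\omega,X)\lesssim\omega$, so (2.7) at time $t+\omega$ yields $(t+\omega)\phi_0\lesssim\omega^2$. Hence $\phi_0\lesssim\omega$, $\hat\psi\lesssim t+\omega$ and $g\lesssim\omega$. Thus $\Omega\lesssim\omega$.

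It remains to bound $\dot W_0$ from below. Let $K$ be large. We have $\dot W_2\ge0$ everywhere, and $\dot W_2\ge c_K/\Omega$ on each of the sets
$$\{|t-\psi|\le Kg\},\qquad\{t\le K\hat\psi,\ \Omega\ge\hat\psi/K\},\qquad\{t\le K\rho_0,\ \Omega\ge\rho_0/K\}.$$
On their union a large $M_1$ gives all the required inequalities. Outside it there are two possibilities.

If $t\ge K\rho_0$, then $\Omega/t$ and $\rho/t$ are close to $1$, and $\eta\lesssim K^{-3/2}$. By (2.6), both $t\dot W_1$ and $t\gamma$ are close to $\nu$.

Otherwise $Kg\le|t-\psi|\le\Omega\le\rho_0/K$, and so $a\sim\rho_0$. Moreover $t\ge K\hat\psi$ or $\Omega\le\hat\psi/K$. Since $\hat\psi\le|\psi|+2g$, either alternative implies $t\ge(1-C/K)|t-\psi|$. When $\omega\le2\Omega$ we use (2.9) and (2.3); when $\omega\ge2\Omega$ we use (2.3) alone. In both cases
$$\Omega\gamma\le1+C(K^{-1}+\delta),\qquad\eta\lesssim K^{-2},\qquad\Omega\dot W_1\ge1-C/K.$$

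For $K$ large, both possibilities give $(1+\epsilon)\dot W_1\ge\gamma+M\eta/\omega$ and $\dot W_1\gtrsim1/\Omega$. ∎

Write $\mathbf u=(u,hD_tu,(hD_t)^2u)$, and let $\|\cdot\|_{(0)}$ again denote the $L^2$ norm in $(t,x)$.

**Proposition 3.3.** *Assume (2.1) and let $\epsilon>0$. For small $\delta$, all $T\le\delta^2$ and all $u$ with zero Cauchy data,*
$$\|\mathbf u\|_{(0)}\lesssim h^{-\Lambda|\kappa|-C\epsilon}\|h^{-1}\mathcal Pu\|_{(0)},$$
*with $C$ independent of $\epsilon$. The forward propagator of (3.2) has norm $O(h^{-C})$.*

*Proof.* Let $H=B^0+B^{0*}$. Its diagonal entries are $2\kappa/p_j$, and its off-diagonal part has norm at most $(|y|+C)/\omega$.

Take a cutoff $0\le\chi_1\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For large $Y$ and $M_0$ define the Hermitian matrix
$$\mathcal N_{jl}=\chi_1(y/Y)\chi_1(M_0\eta)\,\frac{ihH_{jl}}{\tau_l-\tau_j}\quad(j\ne l),\qquad\mathcal N_{jj}=0.$$
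By (2.4), $\mathcal N=O(\eta)$, $\dot{\mathcal N}=O(\eta/\omega)$ and $\nabla\mathcal N\in S(\sqrt\rho/\omega)$. Given $Y$, choose $M_0$ so that $\|\mathcal N\|\le\epsilon/2$. The commutator with $\mathcal T$ removes the off-diagonal part of $H$ where both cutoffs equal $1$. Hence
$$\mathcal L(I+\mathcal N)\le2|\kappa|\gamma+C_{Y,M_0}\frac\eta\omega\,\mathbf 1_{y\le2Y}+\frac{y+C}\omega\,\mathbf 1_{y\ge Y}.$$

Let $G$ be smooth and non-decreasing, with $G(y)=0$ for $y\le Y/2$ and $G(y)=\log y$ for $y\ge Y$. By (2.5), $\partial_tG(y)\le0$ everywhere, and $-\partial_tG(y)\ge(1-CY^{-2})y/\omega$ for $y\ge Y$. Put
$$W=(1+\epsilon)\big[(|\kappa|+\epsilon)W_0-(\tfrac12+\epsilon)G(y)\big],\qquad w=e^{-2W},\qquad\mu=\frac1\Omega+\frac{\langle y\rangle}\omega.$$
Choose $Y$ large, and then the constant $M$ of Lemma 3.2 large. The symbol $K=w(I+\mathcal N)$ then satisfies $\mathcal LK\le-cw\mu$. The errors in (3.3) belong to $S(\delta w\mu)$. By (C3),
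$$\frac d{dt}(K^wA,A)+c\|A\|^2_{w\mu}\le C\|F\|^2_{w/\mu},\qquad(K^wA,A)\sim\|A\|_w^2.\tag{3.4}$$

Since $\omega\mu\ge\langle y\rangle$ and $\langle y\rangle\lesssim h^{-1}$, we have
$$\frac w{\omega\mu}\lesssim h^{-C\epsilon},\qquad\frac1{w\omega\mu}\lesssim h^{-2\Lambda|\kappa|-C\epsilon}.$$
Integrate (3.4) and use $\|\mathbf u\|\lesssim\|A\|_{1/\omega}$, which follows from (3.1). The propagator bound follows from (3.4) and $h^C\lesssim w\lesssim h^{-C}$. ∎

## 4. Microlocal energy estimates

A family of norm $O(h^{-C})$ is *microlocalized* in a set if $\chi^w$ maps it to $O(h^\infty)$ for every $\chi\in S(1)$ supported outside that set.

**Lemma 4.1.** *There is a constant $C_*$ such that the following holds for solutions of $\mathcal Pu=f$, $t\ge t_0$.*

*(a) Let $h^{-\epsilon}\lambda\lesssim R\le\delta$. If $f$ and the data at $t_0$ are microlocalized in $B(X_c,R)$, then $\mathbf u(t)$ is microlocalized in $B(X_c,4R+C_*(t-t_0))$.*

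*(b) If they are microlocalized outside $B(X_0,2\delta/3)$, then $\mathbf u$ is microlocalized outside $B(X_0,\delta/3)$.*

*Proof.* Let
$$\Phi=\pm\big((R^2+|X-X_c|^2)^{1/2}-2R\big)-C_*(t-t_0),$$
modified for $|X-X_c|\ge1$ so as to be bounded. In (a) take the upper sign. In (b) take the lower sign, $X_c=X_0$ and $R=\delta/3$. Put
$$\lambda_1=h^{-\epsilon/2}\lambda,\qquad\mu_1=(\lambda_1^2+\Phi^2)^{-1/2},\qquad\upsilon=(\Phi/\lambda_1+\langle\Phi/\lambda_1\rangle)^N.$$
By (C1) and (C2), $\upsilon^wA$ satisfies (3.2) with source $\upsilon^wF$ and with $B$ replaced by
$$B-N\mu_1\,\mathrm{diag}(C_*+\{\tau_j,\Phi\})+h^{\epsilon/2}S(\mu+\mu_1).$$
Only the seminorms of the last term depend on $N$, and that term is harmless for small $h$. The brackets are bounded in $S(1)$. So for $C_*$ large the middle term has the favorable sign in (3.4), with a threshold for $\delta$ independent of $N$.

On the data and the source we have $\upsilon\le1$. Hence $\|\upsilon^wA\|=O(h^{-C})$ with $C$ independent of $N$. Finally, $\upsilon\gtrsim h^{-\epsilon N/2}$ where $\Phi\ge R/2$, and $N$ is arbitrary. ∎

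**Theorem 4.2.** *Let $\ell>\ell(z)$. There are $T_0>0$ and operators $\chi,\chi'$ of order $0$, with symbols supported in any prescribed conic neighborhood of $X_0$ and with $\chi$ elliptic at $X_0$, such that*
$$|||\chi u|||_{(s)}\le C_{s,N}\big(\|\chi'Pu\|_{(s+\ell)}+|||u|||_{(-N)}\big)$$
*for all $s$, $N$, $T\le T_0$ and all $u\in C^\infty([0,T];\mathcal S)$ with zero Cauchy data.*

*Proof.* Choose $\Lambda$ satisfying (2.1), and $\epsilon>0$, with $\Lambda|\kappa|+C\epsilon\le\ell$. Take $\chi_2\in C_0^\infty(B(X_0,\delta))$ equal to $1$ on $B(X_0,3\delta/4)$. Then
$$\mathcal P\chi_2^wu=h^3\chi_2^wPu+f_2,$$
where $f_2$ is $O(h^{-N-C})|||u|||_{(-N)}$ and is microlocalized outside $B(X_0,2\delta/3)$.

Split $\chi_2^wu$ into the solutions with these two sources. Apply Proposition 3.3 to the first and Lemma 4.1(b) to the second. For $\chi_3\in C_0^\infty(B(X_0,\delta/4))$ this gives
$$\|\chi_3^w\mathbf u\|_{(0)}\le Ch^{2-\ell}\|\chi_2^wPu\|_{(0)}+O(h^\infty)|||u|||_{(-N)}.$$
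Multiply by $h^{-s-2}$, square, and integrate against $dh/h$. The conjugation of Section 2 preserves Sobolev norms up to constants and moves wave front sets by $O(T)$. The estimate therefore holds for the original operator. ∎

## 5. Optimality of the loss

Here $\kappa\ne0$. Let $J=\mathrm{diag}(\mathrm{sgn}(\kappa p_j))$. Since $\Gamma$ is skew-Hermitian,
$$JB^0+B^{0*}J=2|\kappa|\,v\,{}^tv\ge0.$$
To make this derivative definite, we use $K_0=J+\mathcal N$, where now
$$\zeta=\frac1{1+M\eta},\qquad\mathcal N_{jl}=2|\kappa|\zeta\,\frac{ih\,v_jv_l}{\tau_l-\tau_j}\quad(j\ne l),\qquad\mathcal N_{jj}=0.$$
We have $\mathcal N_{jl}\in S(\zeta\eta\omega/\sqrt{\omega_j\omega_l})$, so $\|\mathcal N\|\le C/M$. When there is a near pair, $A'$ denotes its two components and $A_f$ denotes the far component.

**Lemma 5.1.** *Given $\epsilon$ and $C_0$, the following holds for large $M$ at points where $|y|\le C_0$.*

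*(a) If $\eta=o(1)$, then $\mathcal LK_0\ge2|\kappa|(1-\epsilon)\,\mathrm{diag}(1/\omega_j)$.*

*(b) If $\omega=o(\rho)$, then $\langle\mathcal LK_0A,A\rangle\ge2|\kappa|(1-\epsilon)\zeta|A'|^2/\omega-C_{\epsilon,M}|A_f|^2/\rho$.*

*Proof.* By construction,
$$\mathcal LK_0=2|\kappa|\big(\zeta\,\mathrm{diag}(1/\omega_j)+(1-\zeta)\,v\,{}^tv\big)+\mathcal R,\qquad\mathcal R=\dot{\mathcal N}+\mathcal NB^0+B^{0*}\mathcal N.$$
By (2.4), $\mathcal R_{jl}=O(\zeta\eta/\sqrt{\omega_j\omega_l})$ uniformly in $M$. This proves (a).

In (b), Cauchy's inequality disposes of the entries involving the far index. Consider the block of the near pair $\{j,l\}$, up to errors $o(1/\omega)$. There the form $v\,{}^tv$ equals $|A_j-A_l|^2/\omega$.

On this block the imaginary part of $\Gamma$ has four equal entries, and $v_j=-v_l$. So $B^0$ maps $(1,1)$ to a real multiple of $(1,1)$. As $\mathcal N$ is imaginary and antisymmetric, the form $\mathcal R$ vanishes at $(1,1)$. It is therefore bounded by
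$$C\zeta\eta\,\frac{|A'||A_j-A_l|}\omega\le\frac{\epsilon|\kappa|\zeta}{2\omega}|A'|^2+\frac{C_\epsilon\zeta\eta}\omega|A_j-A_l|^2.$$
Since $1-\zeta=M\zeta\eta$, a large $M$ absorbs the last term. ∎

**Lemma 5.2.** *Let $\Lambda'<1-1/L_\pm$. There is a sequence $(t_s,X_*,h)\to(0,X_0,0)$ along which, at the point $(t_s,X_*)$,*
$$\omega\sim\omega_c\lesssim t_s,\qquad t_s\rho^{1/2-\nu}\gtrsim h^{1-\Lambda'}.$$

*Proof.* If $\Lambda'\le2\nu/3$, take $X_*=X_0$ and $t_s=h^{2/3}$. Otherwise, since (2.1) fails for $\Lambda'$, there are points $(t,X_*)\to(0,X_0)$ with $t>0$ at which $h_1=\Delta/a^{3/2}=3\sigma^2/\sqrt a$ satisfies
$$h_1^{1-\Lambda'}=o(ta^{1/2-\nu}).\tag{5.1}$$
If $\sigma\le t$, take $t_s=t$ and $h=h_1$; when $h_1=0$, take any sufficiently small $h$.

If $\sigma>t$, take $t_s=\sigma^2/t$ and $h=t_s^2/\sqrt a\ge h_1/3$. We have $t_s\le a$, because $h_1\gtrsim t\sqrt a$ would contradict (5.1). The argument for (2.5) gives $|\partial_t\sigma^2|\lesssim t_s$ at time $t$, so $\sigma(t_s,X_*)\lesssim t_s$. Finally,
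$$t_sa^{1/2-\nu}/h\sim ta^{1/2-\nu}/h_1\gtrsim h^{-\Lambda'}.\qquad∎$$

**Theorem 5.3.** *Let $\ell<\ell(z)$, let $\delta$ be small, and put $T=\delta^2$. There are a sequence $h\to0$ and smooth functions $u_h$, vanishing near $t=0$ and microlocalized in $B(X_0,\delta/2)$, such that*
$$\|\mathbf u_h\|_{(0)}=1,\qquad\|h^{-1}\mathcal Pu_h\|_{(0)}\le h^\ell.$$
*Each $t$-derivative of $u_h$ is polynomially bounded in $1/h$.*

*Proof.* Choose $\Lambda'$ as in Lemma 5.2 with $\Lambda'|\kappa|>\ell$. Let $\epsilon$ be small and put $\kappa'=(1-5\epsilon)|\kappa|$. In exponents $C\epsilon$, the constant $C$ does not depend on $\epsilon$.

**Step 1: the region.** We distinguish two cases.

- *Case A:* $t_s\ge h^{-2\epsilon}\omega_c(t_s,X_*)$. Put $t_*=t_s$ and $\theta=h^{2\epsilon}t_*$.
- *Case B:* otherwise. Let $t_*$ be the first time with $t_*=h^{-3\epsilon}\omega_c(t_*,X_*)$, so that $t_*\ge h^{-\epsilon}t_s$. Put $\theta=\omega_c(t_*,X_*)$.

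Let $\rho_*,\omega_*,\bar\omega$ be the values of $\rho,\omega,\omega_c$ at $(t_*,X_*)$. Taylor's formula for $\omega^2$ at $t_s$ gives $\omega(t,X_*)\lesssim t$ for $t\ge t_s/2$. In both cases
$$t_*\ge h^{-2\epsilon}\bar\omega,\qquad\theta\ge\bar\omega,\qquad\omega_*\lesssim h^{-3\epsilon}\bar\omega,\qquad t_*\rho_*^{1-\nu}\gtrsim h^{-\Lambda'}\bar\omega^2.\tag{5.2}$$
Set $R=h^\epsilon t_*\rho_*^{-1/2}\gtrsim h^{-\epsilon}\lambda$ and
$$\mathcal K=\{t_*-2\theta\le t\le T,\ |X-X_*|\le5R+C_*(t-t_*)_+\}.$$
On $\mathcal K$ we have $\rho\sim\rho_*+t$ and $R\sqrt\rho\lesssim h^\epsilon t$. Since $|\nabla\omega|\lesssim\sqrt\rho$, it follows that $\omega\lesssim t$. Thus $|y|\le C_0$ by (2.5), and we fix $M$ by Lemma 5.1.

If $\omega_*\le h^\epsilon\rho_*$, which always holds in Case A, put $t_2=t_*+h^{\epsilon/2}\rho_*$. Otherwise put $t_2=t_*$. We claim that
$$\eta=o(1)\quad\text{on }\mathcal K\cap\{t\ge t_2\}.\tag{5.3}$$
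Indeed $|t_s-\psi(X_*)|\lesssim\omega(t_s,X_*)$ by (2.8), and $|\psi(X)-\psi(X_*)|\lesssim h^\epsilon t+\delta(t-t_*)$. In Case A, (2.8) then gives $\omega\gtrsim t-t_*\gtrsim h^{\epsilon/2}\rho$, so $\eta\lesssim h^{3\epsilon}$. In Case B it gives $\omega\gtrsim t$, so $\eta\lesssim h^{6\epsilon}$.

Denote by $+$ an index with $J_{++}=1$ for which $\omega_+(t_*,X_*)$ is smallest. Let $\Pi_+$ be the projection on that component.

**Step 2: monotonicity near the collision.** Suppose $t_2>t_*$. Take a smooth convex $f$ on $[0,\infty)$ with $f(0)=1$, $\frac14\le f'\le1$, and $f(s)=s$ for $s\ge2$. Put
$$\Theta_0=M'(\omega_*^2+\rho_*|X-X_*|^2)^{1/2},\qquad\Theta=\Theta_0f(|t-t_*|/\Theta_0),\qquad\Theta_*=M'\omega_*.$$
By (2.10) and $|\nabla\omega|\lesssim\sqrt\rho$, for $M'$ large we have
$$\omega/\zeta\le(1+\epsilon)\Theta,\qquad\Theta=o(\rho)\qquad\text{on }\mathcal K\cap\{t\le t_2\}.$$
Moreover $\Theta=t_2-t_*$ on $\mathcal K\cap\{t=t_2\}$. The index $+$ belongs to the near pair.

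For a constant $\beta\ge1$, let $K_\beta$ be $K_0$ with its far diagonal entry replaced by $-\beta$. Suppose that $\beta\Theta=o(\rho)$, and that a weight $w$ satisfies
$$\dot w=-2\kappa'w|\dot\Theta|/\Theta,\qquad\nabla\log w\in S(\sqrt\rho/\Theta).$$
The replacement changes $\langle\mathcal LK_0A,A\rangle$ by $O(\beta|A_f||A'|/\sqrt{\omega\rho}+\beta|A_f|^2/\rho)$. The term $\dot wK_\beta$ contributes at least
$$-2\kappa'(1+\epsilon)w|A'|^2/\Theta+c\beta w|A_f|^2/\Theta.$$
So Lemma 5.1(b) gives
$$\langle\mathcal L(wK_\beta)A,A\rangle\ge cw\big(|A'|^2/\omega+\beta|A_f|^2/\Theta\big).$$
The errors in (3.3) are $O(\delta)$ relative to the weights $w/\omega$ and $\beta w/\Theta$. Therefore, for solutions of the homogeneous equation,
$$\frac d{dt}((wK_\beta)^wA,A)\ge c\big(\|A'\|^2_{w/\omega}+\|A_f\|^2_{\beta w/\Theta}\big).\tag{5.4}$$

This holds for a model all of whose coefficients are taken from $\mathcal K$. It also holds, up to $O(h^\infty)$, for solutions microlocalized at distance $\gtrsim R$ from the lateral boundary of $\mathcal K$: one inserts a cutoff before applying (C3).

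We put $w_+=(\Theta_*/\Theta)^{2\kappa'}$. If $t_2=t_*$, we put $w_+=1$ and read $K_1$ as $K_0$.

**Step 3: the solution before $t_*$.** On $[t_*-2\theta,t_*]$ we use the model $\mathcal P_R$ on $B(X_*,R)$. Let $\chi_0(t)$ be a cutoff at scale $\theta$, equal to $0$ near $t_*-2\theta$ and to $1$ for $t\ge t_*-\theta$. Put
$$w_N=(1+\rho_*|X-X_*|^2/\theta^2)^N.$$
Let $e_*$ be the normalized Gaussian coherent state at $X_*$. For $k\in S(\mu)$ with $\mu(X_*)=1$, one has $(k^we_*,e_*)=k(X_*)+O(\sqrt\delta)$.

We construct a solution of $\mathcal P_Ru=0$ satisfying
$$((w_+K_1)^wA,A)(t_*)\ge c,\qquad\theta^{-1}\|V\|_{L^2(\mathrm{supp}\,\dot\chi_0)}\lesssim h^{-C\epsilon}(\bar\omega/t_*)^{|\kappa|},\tag{5.5}$$
and such that $\|A\|_{w_N}\lesssim h^{-C}$, both at $t_*$ and in $L^2$ in time.

*Case B.* Prescribe $A_+(t_*)=e_*$, with the other components zero. The first inequality in (5.5) is immediate, and $\|V(t_*)\|^2_{w_N}\lesssim t_*$. The system for $V$ has coupling in $S(1/\theta)$, and $\nabla\log w_N\in S(\delta/\theta)$. Gronwall's inequality gives $\|V(t)\|^2_{w_N}\lesssim t_*$ on the whole interval. As $t_*=h^{-3\epsilon}\theta=h^{-3\epsilon}\bar\omega$, the remaining claims follow.

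*Case A.* Take $\beta=1+\rho_*/t_*$ and $w_-=(\Theta/\Theta_*)^{2\kappa'}w_N\ge1$. These are admissible in (5.4), because here $\Theta\lesssim\theta+\sqrt{\rho_*}|X-X_*|\lesssim h^\epsilon t_*$.

Suppose that $A(t_1)$ has only a $+$ component, where $t_*-2\theta\le t_1\le t_*$. Put $\mathcal Q=((w_-K_\beta)^wA,A)(t_*)$, and denote by $-$ the other near index. By (5.4) and (C3),
$$\|A(t_1)\|^2_{w_-}+\int_{t_1}^{t_*}\big(\|A'\|^2_{w_-/\omega}+\|A_f\|^2_{\beta w_-/\Theta}\big)dt\lesssim\mathcal Q,\tag{5.6}$$
$$\mathcal Q+c\|A_-(t_*)\|^2_{w_-}+c\|A_f(t_*)\|^2_{\beta w_-}\le C\|A_+(t_*)\|^2_{w_-}.\tag{5.7}$$
So for fixed $h$ the map $A_+(t_1)\mapsto A_+(t_*)$ is bounded below on $L^2$. It is norm continuous in $t_1$ and equals the identity for $t_1=t_*$. By the method of continuity it is invertible.

Take $t_1=t_*-2\theta$ and choose the solution with $A_+(t_*)=e_*$. All terms in (5.6) and (5.7) are then bounded, which gives the bounds with $w_N$. On $\mathrm{supp}\,\dot\chi_0$ we have $w_-\gtrsim(\theta/\bar\omega)^{2\kappa'}$, and both $\omega^2$ and $\rho\Theta/\beta$ are $O(t_*^2)$. Hence
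$$\|V\|_{L^2(\mathrm{supp}\,\dot\chi_0)}\lesssim t_*(\bar\omega/\theta)^{\kappa'},$$
which is the second inequality in (5.5).

For the first, apply (3.3) to $\chi_0(\Theta_*/\Theta)\Pi_+$. The derivative of this form is bounded by a constant times the integrand in (5.6). The form vanishes at $t_1$ and equals $1+o(1)$ at $t_*$. So $\mathcal Q\ge c$.

Since $K_\beta\le K_1\le2\Pi_+$, at time $t_*$ we have
$$w_+K_1-w_-K_\beta\ge-2(w_--w_+)\Pi_+.$$
Now $w_--w_+$ vanishes at $X_*$. Thus (C3) and (5.7) give $((w_+K_1)^wA,A)(t_*)\ge\mathcal Q-o(1)$, and (5.5) is proved.

*The cutoff.* From $3(hD_t)^2u-a^wu=\sum V_j-\frac12r^wu$ we get
$$h^{-1}[\mathcal P_R,\chi_0]u=-i\dot\chi_0\Big(\sum V_j-\tfrac12r^wu\Big)+S(h\theta^{-2})^wU_1+S(h^2\theta^{-3}+h\theta^{-1})^wU_0.$$
By (3.1) and $\theta\ge\bar\omega$, this is $O(\theta^{-1})\|V\|$ and is supported in $\mathrm{supp}\,\dot\chi_0$.

Let $\chi_R(X)$ be a cutoff at scale $R$, equal to $1$ on $B(X_*,R/2)$ and supported in $B(X_*,3R/4)$. Put $\tilde u=\chi_R^w\chi_0u$. Outside $B(X_*,R/4)$ we have $w_N\gtrsim h^{-2\epsilon N}$, and the two models agree on $B(X_*,R)$. By (C4), inserting $\chi_R$ and replacing $\mathcal P_R$ by $\mathcal P$ produces errors $O(h^{\epsilon N-C})$. Fix $N$ large. Then $\tilde u$ satisfies the first inequality in (5.5), and
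$$\|h^{-1}\mathcal P\tilde u\|_{L^2(t\le t_*)}\lesssim h^{-C\epsilon}(\bar\omega/t_*)^{|\kappa|}.\tag{5.8}$$

**Step 4: the solution after $t_*$.** Continue $\tilde u$ by solving $\mathcal P\tilde u=0$. By Lemma 4.1(a) it stays microlocalized inside $\mathcal K$. By (5.4), the form $((w_+K_1)^wA,A)$ remains $\ge c$ up to time $t_2$.

At that time $w_+$ equals a constant $w_2$ on $\mathcal K$. By (5.2),
$$w_2\lesssim h^{-C\epsilon}(\bar\omega/\rho_*)^{2|\kappa|},$$
and this also holds when $t_2=t_*$. Replacing $K_1$ by $K_0$ can only increase the form.

For $t\ge t_2$ we use the form with symbol $w(t)K_0$, where
$$w(t)=w_2\min\big(1,(t_3/t)^{2\nu\kappa'}\big),\qquad t_3=h^{-\epsilon}\rho_*.$$
By (5.3), Lemma 5.1(a) applies. For $t\ge t_3$ we have $\rho_0=o(t)$ on $\mathcal K$. So by (2.6), each component with $J_{jj}=1$ has $1/\omega_j=(\nu+o(1))/t$, and Lemma 5.1(a) dominates $\dot wK_0$. On the other components $\dot wJ$ is non-negative.

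The form is therefore non-decreasing up to $O(h^\infty)$, and $w(t)\|A(t)\|^2\gtrsim1$. For $T/2\le t\le T$ we have $\omega\gtrsim\delta^2$ on $\mathcal K$, hence $\|A\|\le C_\delta\|\tilde{\mathbf u}\|+O(h^\infty)$. Consequently
$$\|\tilde{\mathbf u}\|_{(0)}\ge c_\delta h^{C\epsilon}(\rho_*^{1-\nu}/\bar\omega)^{|\kappa|}.\tag{5.9}$$

By (5.2), (5.8) and (5.9),
$$\|h^{-1}\mathcal P\tilde u\|_{(0)}\le C_\delta h^{\Lambda'|\kappa|-C\epsilon}\|\tilde{\mathbf u}\|_{(0)}.$$
The exponent exceeds $\ell$ for small $\epsilon$. The function $\tilde u$ is $C^2$ and piecewise smooth in $t$, with polynomial bounds. Mollifying in $t$ at the scale of a high power of $h$, and normalizing, gives $u_h$. ∎

## 6. Proof of Theorem 1.2

Fix $X_0=(x_0,\xi_0)$, and factor $p=\prod p^{(k)}$ near $(0,X_0)$ according to the distinct roots at that point. Since $p^{(k)}$ and $p/p^{(k)}$ have no common root, successive division gives $P=P^{(k)}\tilde P^{(k)}$. This holds modulo operators $\sum_{j<m}R_jD_t^j$ with $R_j$ smoothing near $X_0$. Here $P^{(k)}$ is monic in $D_t$ and has principal symbol $p^{(k)}$.

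By partial fractions, the map
$$(D_t^ju)_{j<m}\longmapsto(D_t^i\tilde P^{(k)}u)_{k,\ i<\deg p^{(k)}}$$
is elliptic at $X_0$. So $Pu=f$ is microlocally equivalent to the equations $P^{(k)}u^{(k)}=f$ for all $k$.

Roots of multiplicity at least three are critical [IP, Lemma 8.1]. Each factor is therefore simple, double and non-critical, or triple and effectively hyperbolic. A triple factor has the same $\kappa$ as $P$, because $P_{sub}$ and $\partial_t\partial_\tau p$ are multiplied by the same real number. A simple factor loses no derivatives.

For a double factor, the normalization of Section 2 gives the principal symbol $\tau^2-a$ with $a\ge0$ and $\dot a>0$. Use the model on $B(X_0,\delta^2)$ for $t\le\delta^4$, and put $g=(a+\lambda^2)^{1/2}$. Then $\lambda\le g\lesssim\delta^2$ and $\nabla g\in S(1)$. As in Lemma 3.1, the functions $V_\pm=hD_tu\pm g^wu$ satisfy
$$\partial_tV_\pm=\pm\tfrac ihg^wV_\pm\pm\Big(\frac{\dot g}{2g}\Big)^w(V_+-V_-)+S(\delta g^{-2})^wV+\tfrac ih\mathcal Pu,\qquad\frac{\dot g}g\sim g^{-2}.$$
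The coupling matrix has eigenvalues $0$ and $\dot g/g$. So (3.4) holds with $K=w=g^{-2-2\epsilon}$ and $\mu=g^{-2}$, and it gives
$$\|(u,hD_tu)\|_{(0)}\lesssim h^{-\epsilon}\|h^{-1}\mathcal Pu\|_{(0)}.$$
The proofs of Section 4 apply with $\delta^2$ as the radius. Hence such a factor satisfies the estimate of Theorem 4.2 for every $\ell>0$.

Let $\ell>\sup\ell(z)$. A finite covering of the sphere over $x_0$ gives, for $u$ supported near $x_0$,
$$|||u|||_{(0)}\le C\big(\|Pu\|_{(\ell)}+|||u|||_{(-1)}\big),$$
uniformly for small $T$. Since the Cauchy data vanish, $|||u|||_{(-1)}\le CT(|||u|||_{(0)}+\|Pu\|_{(-1)})$. This proves (1.1).

Conversely, let $0\le\ell<\ell'<\ell(z)$, and let $P^{(k)}$ be the factor belonging to $z$. Take $u^{(k)}=u_h$ from Theorem 5.3 with exponent $\ell'$, and put $f=P^{(k)}u^{(k)}$. For the other factors, solve the model equations with source $f$ and zero data. If the $\delta$ of Theorem 5.3 is small enough, Lemma 4.1 keeps these solutions microlocalized in the region where the models agree with the factors.

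Invert the elliptic map above and cut off in $x$. This gives a function $u$ admissible in Definition 1.1, with $Pu=f+O(h^\infty)$ and
$$|||u|||_{(0)}\ge c\,h^{-2},\qquad\|Pu\|_{(\ell)}\le Ch^{-2+\ell'-\ell}.$$
So (1.1) fails for every small $T$. ∎
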